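\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\suc}{\mathrm{succ}}

\title{Branching Program Size \\ Is Not Linear in Formula Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the cost of converting a Boolean \emph{formula} with arbitrary
two-input gates into a \emph{branching program}. For a formula with $s$ leaves,
Sauerhoff, Wegener and Werchner achieved size $\Oh(s^{1.195})$, and Giel
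lowered this to $\Oh(s^{1+\varepsilon})$ for every $\varepsilon>0$. It has
remained open whether linear size is possible, as it is for formulas without
parity gates. We prove that it is not. The complete binary tree with alternating
levels of AND and XOR gates on $n$ distinct variables requires branching
programs of size $\Omega\bigl(n(\log n/\log\log n)^{1/4}\bigr)$. The bound
holds for general deterministic branching programs, with no restriction on
width, variable order or number of reads. It also determines exactly which sets
of two-input gates admit a linear simulation.
\end{abstract}

\section{Introduction}

A \emph{branching program} computes a Boolean function by walking through a
directed acyclic graph. Each node queries one input bit, the answer selects the
next node, and the walk ends in a sink that gives the output. The smallest
number of query nodes needed for a function $f$ is its \emph{branching program
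size} $\BP(f)$, whose logarithm is the standard non-uniform measure of
space~\cite{Weg00}.

A \emph{formula} computes a function by a tree of gates. In the \emph{full
binary basis}, any function of two inputs may serve as a gate, and the smallest
number of leaves needed for $f$ is its \emph{formula size} $L(f)$. A formula is
\emph{read-once} if its leaves carry distinct variables.

This paper is about how large $\BP(f)$ can be in terms of $L(f)$. A formula with
$s$ leaves over $\{\wedge,\vee,\neg\}$ becomes a program with $s$ nodes, by
plugging the program for one subformula into a sink of the program for the
other. Parity gates are more expensive. The obvious program for $g\oplus h$
contains two copies of the program for $h$, and the copies multiply when parity
and conjunction alternate. Sauerhoff, Wegener and Werchner~\cite{SWW99} proved
that $\BP(f)\le 1.360\,L(f)^{1.195}$. Giel~\cite{Gie01} then showed that
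$\BP(f)=\Oh(L(f)^{1+\varepsilon})$ for every $\varepsilon>0$, extending a
result of Cleve~\cite{Cle91} for balanced formulas. These bounds are collected
in Table~\ref{tab:overview}. They leave open the basic question of whether
$\BP(f)=\Oh(L(f))$: to our knowledge, no family of functions was known for
which the ratio $\BP(f)/L(f)$ is unbounded.

\textbf{Our results.}
We answer this question in the negative. Consider the \emph{alternating tree},
i.e., the complete binary tree on $n$ distinct variables whose levels alternate
between $\wedge$ and $\oplus$. Its formula size is $n$. We prove the following.
\begin{enumerate}
\item Every branching program for the alternating tree has size
$\Omega\bigl(n(\log n/\log\log n)^{1/4}\bigr)$ (Theorem~\ref{th:main}).
\item Formulas over a set of two-input gates have branching programs of linear
size if and only if the set does not contain both an AND-type gate and a
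parity-type gate (Corollary~\ref{cor:bases}).
\end{enumerate}
In particular, the $\varepsilon$ in Giel's theorem cannot be removed.

The difficulty is that a program need not follow the structure of the formula.
It may interleave subformulas and read them repeatedly, and Giel's simulation
shows that departing from the obvious construction pays off. We therefore track
a quantity that makes sense for every program: the number of nodes that are
entered by a short edge after a random restriction. We show that each layer of
the form ``AND of parities'' raises this quantity by a constant per variable.
If it did not, most variables would merely permute a bounded number of parallel
paths, and some of these permutations could be made to cancel, causing the
program to err.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
\textbf{Upper bounds} & \textbf{Gates} & \textbf{Formulas} & \textbf{Program size}\\
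\hline
Folklore & $\wedge,\vee,\neg$ & all & $s$\\
\hline
Cleve \cite{Cle91} & all two-input & balanced & $\Oh(s^{1+\varepsilon})$\\
\hline
Sauerhoff et al.\ \cite{SWW99} & all two-input & all & $\Oh(s^{1.195})$\\
\hline
Giel \cite{Gie01} & all two-input & all & $\Oh(s^{1+\varepsilon})$\\
\hline
\multicolumn{4}{c}{}\\
\textbf{Lower bounds} & \textbf{Gates} & \textbf{Formulas} & \textbf{Program size}\\
\hline
Trivial & $\wedge,\oplus$ & read-once & $s$\\
\hline
This paper \textbf{(Sect.~\ref{sec:tree})} & $\wedge,\oplus$ & balanced, read-once &
$\Omega\bigl(s(\log s/\log\log s)^{1/4}\bigr)$\\
\hline
\end{tabular}
\caption{The size of general branching programs for formulas with $s$ leaves.
Here $\varepsilon>0$ is an arbitrary constant.}
\label{tab:overview}
\end{table}

\textbf{Related work.}
The simulations of Cleve and Giel descend from Barrington's
theorem~\cite{Bar89}. Lower bounds for such simulations were known for
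restricted programs. Cai and Lipton~\cite{CL94} give one for permutation
programs, and Sauerhoff et al.~\cite{SWW00} study optimal ordered binary
decision diagrams for read-once formulas.

The classical superlinear bounds for general programs do not separate $\BP$
from $L$ in our direction. Ne\v{c}iporuk's method~\cite{Nec66} gives
$\Omega(n^2/\log^2 n)$ for programs, but it gives $\Omega(n^2/\log n)$ for
formulas computing the same functions. Both bounds are tight for indirect
storage access (see Beame et al.~\cite{BGMS16}), so $L(f)/\BP(f)$ is known to
be unbounded. Pudl\'ak~\cite{Pud84} and Babai et al.~\cite{BPRS90} prove bounds
of up to $\Omega(n\log n/\log\log n)$ for majority, whose formula size is
$\Omega(n\log n)$~\cite{FMP82}.

Two of our ingredients have earlier roots. Lower bounds by shrinkage under
random restrictions go back to Subbotovskaya~\cite{Sub61}. The weakness of
permutations and modular counting in computing AND has been exploited for
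restricted models, e.g., by Cai and Lipton~\cite{CL94} and by
Th\'erien~\cite{The94}. The only external result used in our proofs is the
zero-sum theorem of van Emde Boas and Kruyswijk~\cite{EK69}, stated as
Theorem~\ref{th:zerosum}.

\section{The Branching Program Model}
\label{sec:model}

This section fixes our conventions for programs and restrictions, and
introduces the two kinds of nodes that are counted in the proof.

\paragraph{Programs.}
A \emph{branching program} $Q$ of \emph{size} $|Q|=S$ has \emph{inner nodes}
$1,\dots,S$, two \emph{sinks} $S+1$ and $S+2$ with outputs $0$ and $1$, and a
designated \emph{start node}. Each inner node $u$ is labeled by a variable and
has edges to two nodes $\suc_0(u),\suc_1(u)>u$. This is the usual definition,
with a topological order fixed once and for all. We do not require all nodes to
be reachable.

Given an input $a$ and a node $u$ with label $x$, we write $u^a=\suc_{a_x}(u)$.
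The \emph{$a$-path} from $u$ is the sequence $u,u^a,(u^a)^a,\dots$, which ends
in a sink. The output of $Q$ on $a$ is given by the $a$-path from the start
node.

\paragraph{Restrictions.}
A \emph{restriction} fixes some variables to constants and leaves the others
\emph{free}. The restricted program consists of the sinks and \emph{all} nodes
with free labels, renumbered in their original order. An edge into a deleted
node is redirected to the first remaining node that is reached from there by
following the fixed values, and the start node is treated in the same way.
Applying two restrictions one after the other is the same as applying their
union. We may also \emph{negate} a variable by exchanging the two edges at each
of its nodes.

\paragraph{Near nodes.}
The \emph{length} of an edge $(u,v)$ is $v-u$. An inner node $v$ is
\emph{$w$-near} if it is entered by an edge of length at most $w$ from a node
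with a different label. We denote the number of $w$-near nodes of $Q$ by
$\nu_w(Q)$. This number is at most $|Q|$, and it does not change when a
variable is negated.

\paragraph{Probes and fresh nodes.}
Let $Q$ compute a non-constant function. A \emph{probe} is a nonempty interval
of inner nodes. The \emph{main probe} is the interval from the start node to
$S$. A \emph{$(p,W)$-system} is a set of at most $p$ probes, including the main
probe, such that every node lies in at most $W$ of them.

The \emph{trace} of a probe $I$ on input $a$ is the part of the $a$-path from
the first node of $I$ that lies in $I$. Thus, the trace of the main probe is the
whole computation on $a$, without the sink. For a fixed system, $V(a)$ is the
set of all nodes on traces. A node is \emph{fresh} if, on at least one trace,
it is the first node with its label. The set of fresh nodes is
$\Fr(a)\subseteq V(a)$. For a set $U$ of inner nodes and a variable $x$, we
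write $U_x$ for the nodes of $U$ with label $x$.

\paragraph{Layers.}
A \emph{layer} is a function of the form
\[
G_m=\bigwedge_{j=1}^{m}\,(x_{j,1}\oplus x_{j,2}\oplus x_{j,3}).
\]
Its $3m$ variables are grouped into $m$ \emph{triples}. Let $\mu_m$ be the
uniform distribution on $G_m^{-1}(1)$. We use two immediate properties.
\begin{itemize}
\item[(G1)] Under $\mu_m$, the variables are uniform and pairwise independent.
\item[(G2)] If $G_m(a)=1$, and $b$ arises from $a$ by flipping a nonempty set
of variables, at most one from each triple, then $G_m(b)=0$.
\end{itemize}

\section{Programs for a Single Layer}
\label{sec:single}

Throughout this section, $W\ge r\ge 10$ are integers, and $Q$ is a program for
$G_m$ that is equipped with a $(p,W)$-system. We first show that only few
variables can act on the traces as permutations (Section~\ref{sec:neutral}).
From this we deduce that near nodes outnumber fresh nodes
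(Section~\ref{sec:gain}).

\subsection{Variables That Permute the Traces}
\label{sec:neutral}

\begin{definition}
A variable $x$ is \emph{neutral} for an input $a$ if
\begin{enumerate}
\item[(i)] $V(a)_x$ has at most $r$ nodes, and all of them are fresh, and
\item[(ii)] the multisets $\{\suc_0(u):u\in V(a)_x\}$ and
$\{\suc_1(u):u\in V(a)_x\}$ are equal.
\end{enumerate}
\end{definition}

We need a bound on the number of neutral variables that is \emph{linear} in
$p$. It comes from the following result; see also
\cite[Theorem~1.1]{AGP94} for a proof.

\begin{theorem}[van Emde Boas and Kruyswijk~\cite{EK69}]
\label{th:zerosum}
Let $\Gamma$ be a finite abelian group in which the largest order of an element
is $q$. Then every sequence of at least $q\,(1+\ln(|\Gamma|/q))$ elements of
$\Gamma$ has a nonempty subsequence with sum zero.
\end{theorem}

\begin{lemma}
\label{lem:neutral}
For every $a\in G_m^{-1}(1)$, fewer than $pW^{4r}$ variables are neutral for
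$a$.
\end{lemma}

\begin{proof}
Suppose that at least $pW^{4r}$ variables are neutral, and write $V=V(a)$. The
plan is to cut the traces into disjoint paths, called strands, so that flipping
a neutral variable permutes the strands. We then select variables whose
permutations commute, and flip a set of them whose permutations cancel.

\step{Epochs and strands.}
Consider the union of all traces as a directed graph on $V$, and call a node of
in-degree at least two a \emph{merge}. All out-degrees are at most one, so
there are no more merges than nodes of in-degree zero. The latter are first
nodes of probes, so there are at most $p$ merges.

We cut the sequence $1,\dots,|Q|$ immediately before each probe, immediately
after each probe, and immediately before each merge. This yields at most
$3p+1\le 4p$ intervals, called \emph{epochs}. A probe that meets an epoch
contains it. A \emph{strand} is a nonempty intersection of a trace with an
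epoch; it is a contiguous part of that trace. Each epoch has at most $W$
strands, so there are at most $4pW$ strands in total.

The strands partition $V$. Indeed, let $v$ be the smallest common node of two
strands of an epoch $J$. From $v$ on, both follow the $a$-path until it leaves
$J$, so it suffices to show that both begin at $v$. This is clear if $v$ is the
first node of $J$. Otherwise, $v$ is neither the first node of a probe nor a
merge, so it has the same predecessor on both traces. By the choice of $v$,
this predecessor is not in $J$, as required.

Let $\sigma(v)$ be the strand containing $v$. Every trace through $v$ contains
all of $\sigma(v)$, so a fresh node is the first node with its label on its
strand. By~(i), \emph{a neutral variable therefore labels at most one node of
each strand}.

We discard the neutral variables that label the last node of some strand. Of
the others, we keep one from each triple that contains any, and call the kept
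variables \emph{candidates}. Their number is at least
$(pW^{4r}-4pW)/3\ge pW^{4r-1}$.

\step{Cycles and windows.}
Let $x$ be a candidate. For $u\in V_x$, the node $u^a$ follows $u$ on
$\sigma(u)$. Hence the nodes $u^a$ with $u\in V_x$ are distinct. By~(ii), there
is a permutation $\pi$ of $V_x$ such that
\begin{equation}
\label{eq:pi}
\suc_{1-a_x}(u)=\pi(u)^a \qquad\text{for all } u\in V_x.
\end{equation}
In words, flipping $x$ sends a path from $u$ to the node just after $\pi(u)$ on
the strand of $\pi(u)$. The sets $V_x$ are disjoint, so we can use the same
symbol $\pi$ for all candidates. We call the cycles of $\pi$ in $V_x$ the
\emph{cycles of $x$}.

Since edges go forward, \eqref{eq:pi} gives $u<\pi(u)^a$. Thus, the epoch of
$u$ is not later than that of $\pi(u)$, and each cycle lies in a single epoch.
The \emph{window} of a cycle $Z$ is the set
\[
\bigcup_{u\in Z}\{u,u+1,\dots,u^a-1\}.
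\]
Every window is an interval. Otherwise, some integer $z$ outside the window has
elements of the window on both sides. Then each $u\in Z$ satisfies $u>z$ or
$u^a\le z$, and both cases occur. Going around the cycle, we find a node $u$
with $u>z\ge\pi(u)^a$, a contradiction.

For any $z$, a strand has at most one node $u$ with $u\le z<u^a$, and only the
strands of the epoch of $z$ can contribute to a window containing $z$. So $z$
lies in the windows of at most $W$ cycles. Coloring greedily in the order of
left endpoints, we assign one of $W$ colors to each cycle, such that different
cycles of the same color have disjoint windows.

\step{Rings.}
For each strand $\sigma$, choose a color $\chi(\sigma)$ and a strand
$f(\sigma)$ of the same epoch, all uniformly and independently. A candidate $x$
\emph{survives} if for every $u\in V_x$, the color $\chi(\sigma(u))$ is that of
the cycle through $u$, and $f(\sigma(u))=\sigma(\pi(u))$. These conditions
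concern at most $r$ strands, which are distinct, so $x$ survives with
probability at least $W^{-2r}$. We fix $\chi$ and $f$ such that at least
$pW^{2r-1}$ candidates survive.

If $Z$ is a cycle of a survivor, then $f$ cyclically permutes the $|Z|\le r$
strands met by $Z$. We call this set of strands the \emph{ring} of $Z$. Rings
are cycles of the map $f$, so any two are equal or disjoint. A survivor has at
most one cycle on each ring. Moreover, all cycles of survivors on the same ring
have the same color, so their windows are disjoint.

\step{Cancellation.}
Let $\Gamma$ be the product of the groups $\mathbb{Z}/|R|\mathbb{Z}$ over all
rings $R$. Every element of $\Gamma$ has order at most $r!\le W^r$, and
$\ln|\Gamma|\le\sum_R|R|\le 4pW$. To each survivor we assign the element of
$\Gamma$ that has a $1$ at the rings of its cycles and a $0$ elsewhere. Since
\[
W^r(1+4pW)\le pW^{r+2}\le pW^{2r-1},
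\]
Theorem~\ref{th:zerosum} yields a nonempty set $T$ of survivors with sum zero.
That is, on each ring $R$, the number of cycles of variables in $T$ is a
multiple of $|R|$. Let $b$ arise from $a$ by flipping the variables in $T$.

We claim that the $b$-path from the first node of any strand $\sigma$ reaches
the last node of $\sigma$. This is clear if no node of $\sigma$ has its label
in $T$. Otherwise, $\sigma$ belongs to a ring $R$. Let $Z_1,\dots,Z_k$ be the
cycles on $R$ of the variables in $T$, sorted by their windows, which are
disjoint intervals. Each strand of $R$ contains exactly one node of each of
$Z_1,\dots,Z_k$, in this order, and no other node with a label in $T$.

The $b$-path therefore follows $\sigma$ up to its node in $Z_1$.
By~\eqref{eq:pi}, it continues on $f(\sigma)$, just after the node of $Z_1$ on
that strand. It follows $f(\sigma)$ up to its node in $Z_2$, changes to
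$f^2(\sigma)$, and so on. After $k$ changes it is on $f^k(\sigma)$, just after
the node of $Z_k$. As $|R|$ divides $k$, we have $f^k(\sigma)=\sigma$, and the
path follows $\sigma$ to its last node. This proves the claim.

\medskip
The computation of $Q$ on $a$ is the trace of the main probe followed by a
sink, so it is a concatenation of whole strands. The last node of a strand has
the same successor under $a$ and $b$, because its label is not a candidate. By
the claim, $Q$ reaches the same sink on $b$ as on $a$. This contradicts~(G2).
\end{proof}

\subsection{Near Nodes Outnumber Fresh Nodes}
\label{sec:gain}

Lemma~\ref{lem:neutral} exploits the conjunction in $G_m$. The parities enter
in the next lemma, through property~(G1).

\begin{lemma}
\label{lem:gain}
If $a$ is drawn from $\mu_m$, then
\[
\E\,|\Fr(a)|\;\le\;\nu_{rW}(Q)-\frac{3m}{13}+\frac{3|Q|}{r}+pW^{4r}.
\]
\end{lemma}

\begin{proof}
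We show that almost all nodes on traces are near. If the fresh nodes were
almost as numerous as the near nodes, the traces would thus cover almost the
same set of nodes for most inputs. This forces many variables to be neutral.

\step{Removing repeated queries.}
We may assume that no edge joins two nodes with the same label. To achieve
this, redirect the $c$-edge of each node $u$, for $c\in\{0,1\}$, to the first
node reached from $u$ along $c$-edges that is a sink or has a different label.
We keep all nodes and probes, and the function does not change. A trace only
loses nodes whose label equals that of their predecessor, so $\Fr(a)$ does not
change either. Finally, a new edge $(u,v)$ is at least as long as the last edge
of the path it replaces, and that edge also leaves a node with the label of
$u$. Hence $\nu_{rW}$ does not increase.

\step{Most nodes on traces are near.}
Let $N$ be the set of $rW$-near nodes, and put
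\[
\Delta=|N|-\E\,|\Fr(a)|,\qquad \eta=p+|Q|/r.
\]
The lengths of the edges of a trace sum to less than the size of its probe, and
the sizes of all probes sum to at most $W|Q|$. So at most $|Q|/r$ edges of
traces are longer than $rW$. A node of $V(a)\setminus N$ is the head of such an
edge or the first node of a probe. Therefore,
\begin{equation}
\label{eq:close}
|V(a)\setminus N|\le\eta\ \text{ for every } a,
\qquad\text{and}\qquad
\E\,|N\setminus\Fr(a)|=\Delta+\E\,|\Fr(a)\setminus N|\le\Delta+\eta.
\end{equation}

\step{Counting unbalanced variables.}
For a variable $x$, a bit $c$ and a node $v$ (possibly a sink), let $h_x^c(v)$
be the number of nodes $u\in N_x$ with $\suc_c(u)=v$. We say that $x$ is
\emph{unbalanced at $v$} if $h_x^0(v)\ne h_x^1(v)$, and we denote the number of
such variables by $k_v$. Consider
\[
D_a(v)=\sum_x h_x^{a_x}(v)=|\{u\in N:u^a=v\}|,
\]
and let $\mathbf{1}_N$ be the indicator function of $N$. We claim that
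\begin{equation}
\label{eq:kv}
\E\,|D_a(v)-\mathbf{1}_N(v)|\ge k_v/6\qquad\text{for every node } v.
\end{equation}
There is nothing to prove for $k_v=0$. If $k_v\in\{1,2\}$, pick a variable $x$
that is unbalanced at $v$, and condition on the value of the other one, if any.
By~(G1), $a_x$ is still uniform, and its two values determine two different
values of $D_a(v)$. So the expectation in~\eqref{eq:kv} is at least $1/2$. If
$k_v\ge3$, then each unbalanced variable contributes at least $1/2$ to
$\E\,D_a(v)$, so the expectation is at least $k_v/2-1\ge k_v/6$.

On the other hand, $D_a$ and $\mathbf{1}_N$ both sum to $|N|$, which gives
\[
\sum_v|D_a(v)-\mathbf{1}_N(v)|=2\,|\{v\in N:D_a(v)=0\}|.
\]
A node $v\in N$ with $D_a(v)=0$ lies outside $V(a)$, or is the first node of a
probe, or equals $u^a$ for some $u\in V(a)\setminus N$. By~\eqref{eq:close},
the expected number of such nodes is at most
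$(\Delta+\eta)+p+\eta\le\Delta+3\eta$. Summing~\eqref{eq:kv} over all $v$, we
find that at most $12(\Delta+3\eta)$ variables are unbalanced at some node.

\step{Counting neutral variables.}
By~\eqref{eq:close}, we can fix $a\in G_m^{-1}(1)$ with
$|N\setminus\Fr(a)|\le\Delta+\eta$. We exclude
\begin{itemize}
\item at most $12(\Delta+3\eta)$ variables that are unbalanced at some node,
\item at most $\Delta+2\eta$ variables that label a node of
$N\setminus\Fr(a)$ or of $V(a)\setminus N$, and
\item at most $|Q|/r\le\eta$ variables that label more than $r$ nodes.
\end{itemize}
Every other variable $x$ satisfies
$N_x\subseteq\Fr(a)_x\subseteq V(a)_x\subseteq N_x$ and $h_x^0=h_x^1$, so it is
neutral for $a$. Now Lemma~\ref{lem:neutral} implies
$3m\le 13\Delta+39\eta+pW^{4r}$. Altogether,
\[
\Delta\ge\frac{3m}{13}-\frac{3|Q|}{r}-3p-\frac{pW^{4r}}{13}
\ge\frac{3m}{13}-\frac{3|Q|}{r}-pW^{4r}.\qedhere
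\]
\end{proof}

\section{Programs for Nested Layers}
\label{sec:nested}

A single layer has a program of linear size, so a superlinear bound requires
nesting many of them. We prove the bound for a formula tailored to
Lemma~\ref{lem:gain} in Section~\ref{sec:potential}, and transfer it to the
alternating tree in Section~\ref{sec:tree}.

\subsection{Accumulating the Gain}
\label{sec:potential}

Let $r\ge16$ be a power of two, and set
\[
K=(4r)^{5r^2},\qquad m_t=K^t,\qquad w_t=(4r)^{t+1}\qquad(0\le t\le r).
\]
Let $F_{r+1}$ be a single variable. For $t=r,\dots,0$, let $F_t$ be the
read-once formula obtained by applying $G_{m_t}$ to $3m_t$ copies of $F_{t+1}$
on disjoint variables. These copies are the \emph{blocks} of $F_t$. We denote
the number of variables of $F_t$ by $n_t$, so $n_t=3m_tn_{t+1}$.

Next we define a random restriction $\mathcal{R}_t$ that leaves exactly one
variable of $F_t$ free and turns $F_t$ into that variable or its negation. The
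restriction $\mathcal{R}_{r+1}$ fixes nothing. For $t\le r$, there are two
phases.
\begin{enumerate}
\item Apply independent samples of $\mathcal{R}_{t+1}$ to all blocks. After
negating free variables where necessary, we identify the free variable of each
block with the corresponding input of $G_{m_t}$.
\item Draw $a$ from $\mu_{m_t}$ and, independently, a uniformly random input
variable $x$ of $G_{m_t}$. Fix all inputs other than $x$ to their values in
$a$.
\end{enumerate}
By~(G2), the result is $x$ or its negation. By induction, the free variable is
uniformly distributed among all $n_t$ variables.

\begin{definition}
Let $P$ be a program for $F_t$, with $t\le r$. Its \emph{density} is
$d(P)=|P|/n_t$. Let $\widehat P$ be the random program for $G_{m_t}$ that
results from applying the first phase of $\mathcal{R}_t$ to $P$. The
\emph{potential} of $P$ is
\[
\Phi_t(P)=\frac{\E\,\nu_{w_t}(\widehat P)}{3m_t}.
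\]
\end{definition}

Each node of $P$ remains in $\widehat P$ with probability $1/n_{t+1}$. Hence
\begin{equation}
\label{eq:size}
\E\,|\widehat P|=3m_t\,d(P)\qquad\text{and}\qquad 0\le\Phi_t(P)\le d(P).
\end{equation}
Also $d(P)\ge1$, because $F_t$ depends on all of its variables.

\begin{lemma}
\label{lem:step}
Let $0\le t<r$, and let $P$ be a program for $F_t$. Then there is a random
program $P'$ for $F_{t+1}$ such that
\[
\E\,d(P')=d(P)\qquad\text{and}\qquad
\E\,\Phi_{t+1}(P')\ge\Phi_t(P)+\frac1{13}-\frac{4d(P)}{r}.
\]
\end{lemma}

\begin{proof}
We descend into a random block. The edges that enter this block from the other
blocks define probes, and the near nodes counted by $\Phi_t(P)$ turn out to be
fresh nodes for these probes.

\step{Descending into a block.}
Choose a block $B$ uniformly at random, and apply independent samples of
$\mathcal{R}_{t+1}$ to all other blocks. Let $Y$ be the set of their free
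variables, identified with inputs of $G_{m_t}$ as above. Let $P'$ be the
program obtained by further setting all variables in $Y$ to $1$. Since
$1\oplus1\oplus z=z$, this program computes the block $B$, which is a copy of
$F_{t+1}$. Its inner nodes are the nodes of $P$ with labels in $B$, so
$\E\,d(P')=|P|/(3m_tn_{t+1})=d(P)$.

Now keep $Y$ free instead, and apply the first phase of $\mathcal{R}_{t+1}$ to
$B$. This leaves a set $X$ of $3m_{t+1}$ free variables in $B$. Let $H$ be the
resulting program on $X\cup Y$; we refer to its inner nodes as $X$-nodes and
$Y$-nodes. We restrict $H$ in two ways.
\begin{itemize}
\item Setting all variables in $Y$ to $1$ gives a program $Q$ for
$G_{m_{t+1}}$. It is distributed as $\widehat{P'}$.
\item Applying the second phase of $\mathcal{R}_{t+1}$, with $a$ drawn from
$\mu_{m_{t+1}}$ and $x$ uniform in $X$, gives a program $H_{a,x}$ on
$Y\cup\{x\}$. For each choice of $B$, it is distributed as $\widehat P$, up to
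negating $x$.
\end{itemize}
As $B$ is uniform among the $3m_t$ blocks, $\Phi_t(P)$ is the expected number
of $w_t$-near nodes of $H_{a,x}$ that have label $x$.

\step{The probes.}
We identify the inner nodes of $Q$ with the $X$-nodes of $H$. For each edge of
$H$ from a $Y$-node $u$ to an $X$-node $s$, let $I(u,s)$ be the set of
$X$-nodes $v\ge s$ such that fewer than $w_t$ $Y$-nodes lie strictly between
$u$ and $v$. If this set is nonempty, it is a probe of $Q$ with first node $s$.

A node $v$ can lie in $I(u,s)$ only if $u$ is one of the last $w_t$ $Y$-nodes
before $v$, so $v$ lies in at most $2w_t$ of these probes. Adding the main
probe, we obtain a $(p,W)$-system for $Q$ with
\[
W=4w_t,\qquad p=1+2\cdot(\text{number of $Y$-nodes of }H).
\]
It is determined by $H$ and does not depend on $a$ or $x$. Note that $W\ge r$
and $rW=w_{t+1}$. By~\eqref{eq:size}, we have
$\E\,p\le1+6m_td(P)\le7m_td(P)$.

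\step{Near nodes become fresh.}
Let $v$ be a $w_t$-near node of $H_{a,x}$ with label $x$. It is entered by an
edge of length at most $w_t$ from a $Y$-node $u$. All $Y$-nodes of $H$ remain
in $H_{a,x}$, so fewer than $w_t$ of them lie strictly between $u$ and $v$.

In $H$, this edge corresponds to an edge from $u$ to an $X$-node $s$, followed
by an $a$-path from $s$ to $v$ on which all nodes before $v$ have labels in
$X\setminus\{x\}$. (Possibly $s=v$.) This is also an $a$-path in $Q$, and it
lies in $I(u,s)$. Thus, $v$ is the first node with label $x$ on the trace of
$I(u,s)$, so $v\in\Fr(a)_x$. As $x$ is uniform and independent of $H$ and $a$,
we conclude that
\[
\Phi_t(P)\le\frac{\E\,|\Fr(a)|}{3m_{t+1}}.
\]

\step{The total gain.}
We apply Lemma~\ref{lem:gain} for each fixed $H$ and take expectations.
By~\eqref{eq:size}, $\E\,|Q|=3m_{t+1}\,\E\,d(P')=3m_{t+1}\,d(P)$. Hence
\[
\Phi_t(P)\le\E\,\Phi_{t+1}(P')-\frac1{13}+\frac{3d(P)}{r}
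+\frac{7W^{4r}}{3K}\,d(P).
\]
Finally, $t<r$ implies $W\le(4r)^{r+1}$, so
$4rW^{4r}\le(4r)^{4r^2+4r+1}\le K$. The last term is therefore at most
$d(P)/r$.
\end{proof}

\begin{theorem}
\label{th:nested}
Every branching program for $F_0$ has size at least $rn_0/65$.
\end{theorem}

\begin{proof}
Let $P_0$ be a program for $F_0$, and let $d=d(P_0)$. Repeated application of
Lemma~\ref{lem:step} gives random programs $P_1,\dots,P_r$, where $P_t$
computes $F_t$ and $\E\,d(P_t)=d$. In each step, the expected potential grows
by at least $1/13-4d/r$. By~\eqref{eq:size},
\[
d=\E\,d(P_r)\ge\E\,\Phi_r(P_r)\ge\Phi_0(P_0)+\frac r{13}-4d\ge\frac r{13}-4d,
\]
so $d\ge r/65$.
\end{proof}

\subsection{The Alternating Tree and Other Gate Sets}
\label{sec:tree}

We can now prove the main result. Let $A_h$ be the function computed by an
alternating tree of depth $h$, with either $\wedge$ or $\oplus$ at the root.

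\begin{theorem}
\label{th:main}
The function $A_h$ on $n=2^h$ variables has formula size $n$ and branching
program size
\[
\BP(A_h)=\Omega\!\left(n\left(\frac{\log n}{\log\log n}\right)^{1/4}\right).
\]
\end{theorem}

\begin{proof}
The formula size is $n$ because the tree is read-once and depends on all of its
variables. For the lower bound, we embed $F_0$ in $A_h$ at a random position.

\step{Embedding.}
Every read-once formula of depth at most $D$ with two-input gates $\wedge$ and
$\oplus$ is a restriction of every alternating tree of depth at least $2D$, up
to renaming variables. To see this, note that any subtree can be fixed to $0$
or to $1$. So any gate can be made to forward one of its inputs, by fixing the
other input to $1$ for $\wedge$ and to $0$ for $\oplus$. A single variable is
obtained by forwarding a leaf to the root. For any other formula, we skip at
most one level to reach a gate of the same type as its top gate, and apply
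induction to the two subtrees, whose depth is at least $2D-2$.

Written with two-input gates, $G_{m_t}$ has depth $t\log_2K+2$. So the depth of
$F_0$ is
\[
\frac{r(r+1)}2\cdot5r^2\log_2(4r)+2(r+1)\le3r^4\log_2(4r).
\]
For large $h$, let $r\ge16$ be the largest power of two with
$6r^4\log_2(4r)\le h$. Then $r=\Omega((h/\log h)^{1/4})$, and some restriction
turns $A_h$ into $F_0$.

\step{Averaging.}
The automorphisms of the complete binary tree preserve the function $A_h$ and
act transitively on its variables. Applying a uniformly random automorphism to
our restriction, we obtain a random restriction that always yields a copy of
$F_0$ and leaves each variable free with probability $n_0/n$. Hence a program
of size $S$ for $A_h$ gives a program of size at most $Sn_0/n$ for $F_0$. By
Theorem~\ref{th:nested}, $S\ge rn/65$.
\end{proof}

A two-input gate that depends on both inputs is either of \emph{AND type},
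i.e., equal to $x\wedge y$ up to negating inputs and output, or of \emph{parity
type}, i.e., equal to $x\oplus y$ or its negation. Theorem~\ref{th:main} thus
settles the question of linear simulation for all sets of two-input gates.

\begin{corollary}
\label{cor:bases}
Let $\mathcal{B}$ be a set of two-input gates. If $\mathcal{B}$ contains gates
of both types, then for infinitely many $s$, some read-once formula over
$\mathcal{B}$ with $s$ leaves requires branching programs of size
$\Omega\bigl(s(\log s/\log\log s)^{1/4}\bigr)$. Otherwise, every formula over
$\mathcal{B}$ with $s$ leaves has a branching program of size at most $2s$.
\end{corollary}

\begin{proof}
Suppose that both types occur. A parity-type gate, one of whose inputs is a new
variable, can be restricted to a negation. So each gate of the alternating tree
can be replaced by gates from $\mathcal{B}$, using at most three new variables.
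This gives a read-once formula over $\mathcal{B}$ with between $n$ and $4n$
leaves that has $A_h$ as a restriction, and Theorem~\ref{th:main} applies.

If there is no AND-type gate, then every formula computes a constant or a
possibly negated parity, for which two nodes per variable suffice. If there is
no parity-type gate, then $s$ nodes suffice by induction: a negation exchanges
the sinks, and a conjunction replaces the $1$-sink of one program by the other
program.
\end{proof}

\section{Future Work}

The worst-case ratio between branching program size and formula size $s$ is now
known to be at least $(\log s)^{1/4-o(1)}$ and at most $s^{o(1)}$. We have made
no attempt to optimize constants, and we see no reason for the exponent $1/4$
to be tight. Each layer contributes an additive constant to our potential,
whereas the obvious program grows by a constant factor per layer. Can the gain
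be made multiplicative? In the other direction, does every formula have a
branching program of size $s\,(\log s)^{\Oh(1)}$?

A second problem is to extend Corollary~\ref{cor:bases} to gates with more
inputs. If every gate has a program with one node per input, as the multiplexer
does, then linear size suffices. Is this condition also necessary for gate sets
that contain $\wedge$ and $\neg$? A natural first case is the majority of three
bits.

\small
\begin{thebibliography}{99}

\bibitem{AGP94}
W.~R. Alford, A.~Granville, and C.~Pomerance.
There are infinitely many Carmichael numbers.
\emph{Annals of Mathematics}, 139:703--722, 1994.

\bibitem{BPRS90}
L.~Babai, P.~Pudl\'ak, V.~R\"odl, and E.~Szemer\'edi.
Lower bounds to the complexity of symmetric Boolean functions.
\emph{Theoretical Computer Science}, 74:313--323, 1990.

\bibitem{Bar89}
D.~A. Barrington.
Bounded-width polynomial-size branching programs recognize exactly those
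languages in $\mathrm{NC}^1$.
\emph{Journal of Computer and System Sciences}, 38:150--164, 1989.

\bibitem{BGMS16}
P.~Beame, N.~Grosshans, P.~McKenzie, and L.~Segoufin.
Nondeterminism and an abstract formulation of Ne\v{c}iporuk's lower bound
method.
arXiv:1608.01932, 2016.

\bibitem{CL94}
J.-Y. Cai and R.~J. Lipton.
Subquadratic simulations of balanced formulae by branching programs.
\emph{SIAM Journal on Computing}, 23:563--572, 1994.

\bibitem{Cle91}
R.~Cleve.
Towards optimal simulations of formulas by bounded-width programs.
\emph{Computational Complexity}, 1:91--105, 1991.

\bibitem{EK69}
P.~van Emde Boas and D.~Kruyswijk.
A combinatorial problem on finite abelian groups III.
Report ZW-1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{FMP82}
M.~J. Fischer, A.~R. Meyer, and M.~S. Paterson.
$\Omega(n\log n)$ lower bounds on length of Boolean formulas.
\emph{SIAM Journal on Computing}, 11:416--427, 1982.

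\bibitem{Gie01}
O.~Giel.
Branching program size is almost linear in formula size.
\emph{Journal of Computer and System Sciences}, 63:222--235, 2001.

\bibitem{Nec66}
E.~I. Ne\v{c}iporuk.
A Boolean function.
\emph{Soviet Mathematics Doklady}, 7:999--1000, 1966.

\bibitem{Pud84}
P.~Pudl\'ak.
A lower bound on complexity of branching programs.
In \emph{Proc.\ MFCS}, LNCS 176, pages 480--489, 1984.

\bibitem{SWW99}
M.~Sauerhoff, I.~Wegener, and R.~Werchner.
Relating branching program size and formula size over the full binary basis.
In \emph{Proc.\ STACS}, LNCS 1563, pages 57--67, 1999.

\bibitem{SWW00}
M.~Sauerhoff, I.~Wegener, and R.~Werchner.
Optimal ordered binary decision diagrams for read-once formulas.
\emph{Discrete Applied Mathematics}, 103:237--258, 2000.

\bibitem{Sub61}
B.~A. Subbotovskaya.
Realizations of linear functions by formulas using $\vee$, $\&$, $-$.
\emph{Soviet Mathematics Doklady}, 2:110--112, 1961.

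\bibitem{The94}
D.~Th\'erien.
Circuits constructed with $\mathrm{MOD}_q$ gates cannot compute ``AND'' in
sublinear size.
\emph{Computational Complexity}, 4:383--388, 1994.

\bibitem{Weg00}
I.~Wegener.
\emph{Branching Programs and Binary Decision Diagrams: Theory and
Applications}.
SIAM, 2000.

\end{thebibliography}

\end{document}
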